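\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\Jeff}{J_{\mathrm{eff}}}

\title{LIFETIME OF TUNNELING CONTROL\\ IN STRONGLY DRIVEN OPTICAL LATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shaking an optical lattice renormalizes the tunneling of interacting bosons and can reverse its sign. We prove that the resulting dressed ground states and thermal states of the Bose-Hubbard model survive for a time $\exp(c\,\omega^{\alpha})$ at high driving frequency $\omega$. The bound is uniform in the shaking strength and in the size of the lattice, and the site occupations are unrestricted. In $d$ dimensions, $\alpha=(d+1)/2d$ at zero temperature and $\alpha=(d+2)/(2d+2)$ at positive temperature. For periodic drives of the tunneling in general, both exponents in our estimate are optimal.
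\end{abstract}

\section{Introduction}

Periodic forcing has become a standard way of shaping the Hamiltonian of ultracold atoms in optical lattices~\cite{RMP}. Its basic example is the shaken lattice, in which the tunneling element is multiplied by a Bessel function of the shaking strength~\cite{DK,EWH}. Following Ref.~\cite{Lignier}, Ciampini, Morsch and Arimondo~\cite{CMO} reported measurements of the size and the sign of this factor. From the contrast of their interference patterns they inferred that the shaken condensate sits in one Floquet state. An interacting gas can, however, absorb energy from the drive, and the Bessel formula does not say how long such a state lasts.

For spins and lattice fermions the heating time is known to be at least exponential in the frequency~\cite{KMS,ADHH}. These theorems require a bounded energy per site. They do not apply to bosons, for which about $\sqrt{2\hbar\omega/U}$ atoms on one site store a whole quantum of the drive. A stretched-exponential bound for bosons was announced in Ref.~\cite{ADH}; Ref.~\cite{DTD} reports finding no public proof and develops a semiclassical theory instead. Rubio-Abadal \emph{et al.}~\cite{RA} observed slow heating and, by counting orders of perturbation theory around the atomic Mott state, predicted the exponent $(d+1)/2d$ for the linear response. Recent rigorous work on unbounded Hamiltonians justifies the high-frequency expansion to any fixed order in $1/\omega$~\cite{BHLR}.

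Here we prove a stretched-exponential lifetime for the driven Bose-Hubbard model of arbitrary size, without assuming weak driving, weak tunneling or an energy gap. At zero temperature we obtain the exponent predicted in Ref.~\cite{RA}, in the superfluid as well as in the insulator. At positive temperature we find a different, smaller exponent. We also construct drives that saturate both estimates up to a logarithm.

Section~2 defines the model and states the theorems. Section~3 sets up the dressed Hamiltonian and the necessary bounds on the occupations, and then completes the proofs. Section~4 discusses the scope of the results.

\section{Theory}

Let $\Lambda$ be a finite subset of $\mathbb{Z}^d$, with nearest-neighbor bonds $b=\langle x,y\rangle$ and $\ell^1$ distance. In units where $\hbar$ and the repulsive interaction $U$ equal one, the Hamiltonian is
\begin{equation}
\begin{gathered}
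H(t)=V+\sum_b h_b(t),\qquad h_b(t)=-J_b(t)\,c_x^\dagger c_y+\mathrm{h.c.},\\
V=\sum_x v_x,\qquad v_x=\tfrac12 n_x(n_x-1)-\mu_x n_x .
\end{gathered}
\label{H}
\end{equation}
We call the model \emph{admissible} if $|\mu_x|\le\mu$ and the $J_b$ are piecewise continuous complex functions of period $T=2\pi/\omega$ with $|J_b(t)|\le J$. We write $\cU(t)$ for the propagator and $\Heff$ for the time average of $H(t)$.

The shaken chain of Ref.~\cite{CMO} has constant tunneling $J$ and the additional term $K\cos(\omega t)\sum_j jn_j$. The transformation $\exp(iK_0\sin(\omega t)\sum_j jn_j)$, with $K_0=K/\omega$, equals the identity at multiples of $T$. It brings the Hamiltonian to the form (\ref{H}) with $J_b(t)=Je^{iK_0\sin\omega t}$. This drive is admissible for every $K_0$, and $\Heff$ is the Bose-Hubbard Hamiltonian with
\begin{equation}
\Jeff=J\mathcal{J}_0(K_0).
\end{equation}

At inverse temperature $\beta$ the lifetime is governed by
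\begin{equation}
\kappa=\min\Big\{\omega^{\frac{d+1}{2d}},\ \beta^{\frac1{d+1}}\,\omega^{\frac{d+2}{2d+2}}\Big\}.
\label{kappa}
\end{equation}
Gibbs states are taken on the full Fock space, and $\beta=\infty$ denotes the normalized projector on the ground space. We write $\mathcal F(\sigma)=\tr\sigma\Heff+\beta^{-1}\tr\sigma\ln\sigma$ for the free energy of the renormalized model and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\begin{theorem}\label{main}
Fix $d$ and $J,\mu,\beta_0>0$. There are $c,C,\omega_0>0$, depending on nothing else, such that every admissible model with $\omega\ge\omega_0$ has a static, number-conserving dressed Hamiltonian $H_*$ with
\begin{equation}
\pm(H_*-\Heff)\le \frac C\omega\sum_x(1+n_x)^4
\label{close}
\end{equation}
and the following properties. For $\beta\in[\beta_0,\infty]$ let $\rho$ be the Gibbs state of $H_*$, and let $\rho_t=\cU(t)\rho\,\cU(t)^\dagger$.
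\begin{itemize}
\item[(a)] $\mathcal F(\rho)\le\min\mathcal F+C|\Lambda|/\omega$.
\item[(b)] At every stroboscopic time $t=mT$, $m=0,1,2,\dots$,
\[
\big\|(\cU(t)-e^{-itH_*})\rho^{1/2}\big\|_2\le C|\Lambda|\,t\,e^{-c\kappa}.
\]
\item[(c)] At the same times, for every bounded observable $O$ supported in a set $A$,
\[
|\tr(\rho_t-\rho)O|\le C\|O\|\,|A|^2(1+t)^Ce^{-c\kappa}.
\]
\end{itemize}
\end{theorem}

Part (a) says that $\rho$ is an equilibrium state of the renormalized model up to a free energy $O(1/\omega)$ per site. Part (b) says that a nondegenerate dressed ground state is a Floquet eigenvector up to the stated error. It extends at once to any state $\sigma\le\Gamma\rho$, stationary or not, at the price of a factor $\sqrt\Gamma$. Part (c) does not contain $|\Lambda|$. It gives a lifetime $\exp(c'\omega^\alpha)$ in arbitrarily large lattices, with the following exponents:
\begin{center}
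\begin{tabular}{lccc}
\hline
 & $d=1$ & $d=2$ & $d=3$\\
\hline
ground state & $1$ & $3/4$ & $2/3$\\
fixed positive temperature & $3/4$ & $2/3$ & $5/8$\\
\hline
\end{tabular}
\end{center}

The sign of the tunneling is seen in time of flight through the nearest-neighbor coherence, which displaces the interference pattern when it becomes negative. This signature lasts equally long.

\begin{corollary}
Consider the sinusoidally shaken chain with $|\Lambda|\ge2$ and $\mu_x=\mu>0$. Fix $\beta$ and $K_0$ with $\Jeff\ne0$. There are $\gamma,c'>0$ such that, for all large $\omega$, all lengths and all stroboscopic times $t\le e^{c'\kappa}$,
\[
\Jeff\,\tr\rho_t\sum_j(c_{j+1}^\dagger c_j+c_j^\dagger c_{j+1})\ge\gamma|\Lambda| .
\]
\end{corollary}

Our second theorem shows that the powers of $\omega$ in Eq.~(\ref{kappa}) cannot be raised.

\begin{theorem}\label{sharp}
Fix $d$, $J>0$, $\mu\ge2/3$ and $\beta\in[\beta_0,\infty]$. There is a sequence of admissible models with $\omega\to\infty$, each with a one-site projector $O$ and a stroboscopic time $t\le\exp(C\kappa\ln\omega)$, such that
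\[
\tr(\rho_t-\rho)O\ge e^{-C\kappa}.
\]
Here $C$ may depend on $\beta$. For $\beta=\infty$ the left side tends to one.
\end{theorem}

Theorem~\ref{main}(c) therefore becomes false if $\kappa$ is replaced by any function growing faster than $\kappa\ln\omega$. In particular, the bound with $e^{-c\omega}$ familiar from spins fails for bosons when $d\ge2$, and at positive temperature it fails for $d=1$ as well.

\section{Proofs}

\subsection{Setup}

All Hamiltonians and states below commute with the total atom number. Algebraic identities can thus be checked in finite-dimensional sectors. Observables may be averaged over the global phase, which changes neither their expectations nor their support and does not increase their norm. The constants $c,C$ may change from line to line, and $\omega$ is taken large, so that $\sqrt\omega\le\kappa\le\omega$. For a set $S$ and a real function $g$ on $\Lambda$ we put
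\[
N_S=\sum_{x\in S}n_x,\qquad Q_S=\sum_{x\in S}(1+n_x)^2,\qquad
g\cdot n=\sum_xg_xn_x,\qquad O^g=e^{g\cdot n}Oe^{-g\cdot n}.
\]
We call $g$ \emph{slow} if it changes by at most $2$ across each bond. We write $\re O=(O+O^\dagger)/2$, and $A^{[R]}$ for the set of sites within distance $R$ of $A$.

We use the Lieb-Robinson bound in the following standard form~\cite{NSY}. Consider arbitrary static self-adjoint on-site terms, together with interactions $\Psi_S(t)$ on connected sets such that $\sum_{S\ni x}e^{2|S|}\sup_t\|\Psi_S(t)\|\le u$ for all $x$. If $O$ is supported in $A$ and $\|O\|\le1$, then
\begin{equation}
\|O(t)-O_R(t)\|\le C|A|\,e^{Cut-R},
\label{LR}
\end{equation}
where $O_R(t)$ is evolved with the terms contained in $A^{[R]}$ only. Terms that do not meet $A^{[R]}$ need not be bounded, since they drop out of Duhamel's formula for this difference.

\paragraph{The dressed Hamiltonian.}
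As in Ref.~\cite{KMS} we start from the Magnus expansion. We keep all its orders, but cut off each connected cluster according to its own interaction energy. Errors will be measured in the Gibbs state, as was done for classical chains in Ref.~\cite{CM}.

For a Hermitian family $H'(t)$, let $\Omega_p[H'](t)$ be the coefficient of $z^p$ in $i$ times the logarithm of the propagator of $zH'$. It is Hermitian and is an integral of nested commutators with $p$ entries~\cite{Magnus}. Expanding the logarithm of the Dyson series also gives
\begin{equation}
\Omega_p[H'](t)=\int_{[0,t]^p}\chi_p(t_1,\dots,t_p)\,H'(t_1)\cdots H'(t_p)\,d^pt,\qquad|\chi_p|\le2^p,
\label{magnus}
\end{equation}
with $\chi_p$ independent of $t$.

Let $M^2=\epsilon/T$, where $\epsilon$ is a small constant to be fixed shortly. Until then, constants are independent of $\epsilon$. Let $P_S$ project on $Q_S\le M^2$, and let $H_Y$ be the sum of the terms of (\ref{H}) contained in $Y$. For connected $S$ with $|S|\le p+1$ and for $0\le t\le T$, define
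\begin{equation}
\Omega_{p,S}(t)=\sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\,\Omega_p[P_SH_YP_S](t),\qquad
\Omega(t)=\sum_{p,S}\Omega_{p,S}(t).
\label{cluster}
\end{equation}
For slow $g$ and $Y\subseteq S$, the tunneling part of $H_Y^g$ is the second quantization of a matrix of norm at most $2dJe^2$. Hence $\|H_Y^gQ_S^{-1}\|\le C$ and $\|P_SH_Y^gP_S\|\le C\epsilon/T$. Inserting these bounds in (\ref{magnus}) gives
\begin{equation}
\begin{gathered}
\|\Omega_{p,S}\|+T\|\dot\Omega_{p,S}\|\le(C\epsilon)^p,\qquad
\|\Omega_{p,S}^gQ_S^{-1}\|\le TC^p\epsilon^{p-1},\\
\|Q_S^{-1}\Omega_{p,S}Q_S^{-1}\|\le T^2C^p\epsilon^{p-2}\qquad(p\ge2).
\end{gathered}
\label{norms}
\end{equation}
At most $C^p$ connected sets of size at most $p+1$ contain a given site. For small $\epsilon$ the series for $\Omega(t)$ therefore converges, and $\Omega(t)$ satisfies the hypothesis of (\ref{LR}) with $u\le C$. We set
\begin{equation}
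H_*=V+\sum_{|S|\ge2}W_S,\qquad W_S=\frac1T\sum_p\Omega_{p,S}(T).
\end{equation}
Single sites contribute to (\ref{cluster}) only for $p=1$, so
\begin{equation}
H_*=\Omega(T)/T+\sum_x(1-P_{\{x\}})v_x .
\label{static}
\end{equation}

Put $q_x=(1+n_x)^2+\epsilon^{-2}$ and $q_S=\sum_{x\in S}q_x$. For every slow $g$,
\begin{equation}
\pm\re W_S^g\le w_Sq_S,\qquad w_S=(C\epsilon)^{\max(1,|S|-2)}.
\label{relative}
\end{equation}
Indeed, the term with $p=1$ is bounded by $CN_S\le C\epsilon q_S$. For $p\ge2$ we use (\ref{norms}) for $g$ and $-g$, and the fact that $\|OQ^{-1}\|\le a$ implies $\pm O\le aQ$ for Hermitian $O$. We require $\epsilon$ to be so small that
\[
\delta:=\sup_x\sum_{S\ni x}|S|w_S\le\tfrac1{32}.
\]
Then $H_*$ is bounded below by $\frac14\sum_xn_x^2$ minus a constant per site, so its Gibbs states exist. The tunneling terms of $\Heff$ also satisfy (\ref{relative}).

The unitary $\tilde\cU(t)=e^{-i\Omega(t)}$ is generated by
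\begin{equation}
\tilde H(t)=\sum_{j\ge0}\frac{(-i\,\mathrm{ad}_{\Omega})^j\,\dot\Omega}{(j+1)!}=\sum_{p,X}\tilde H_{p,X}(t).
\label{generator}
\end{equation}
Here $\tilde H_{p,X}$ collects the nested commutators of cluster terms whose orders add up to $p$ and whose supports have union $X$. It is Hermitian, and it vanishes unless $X$ is connected and $|X|\le p+1$.

We measure a sum of local terms $O_X$ by $\sup_x\sum_{X\ni x}\|O_X\|$. Supports have at most twice as many sites as the order, so in this norm each commutator of total order at most $p$ costs a factor at most $4p$. There are at most $2^p$ ways to distribute the order, and $\sum_j(4p)^j/j!=e^{4p}$. Hence
\begin{equation}
\sup_x\sum_{X\ni x}\|\tilde H_{p,X}(t)\|\le(C\epsilon)^p/T\le e^{-p}/T
\label{genbound}
\end{equation}
for small $\epsilon$. We now fix $\epsilon$, so that $M$ is a constant multiple of $\sqrt\omega$.

\paragraph{Large occupations.}
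We next show that the cutoffs are almost never felt. Exponential tails for the occupations are known in ground states~\cite{KK}, and moment bounds at high temperature~\cite{TKG}. To reach (\ref{kappa}) we need faster decay, valid down to zero temperature. The proof combines a decoupling argument in the spirit of superstability~\cite{Ruelle} with conjugation by exponential weights (compare Ref.~\cite{AKL}).

\begin{lemma}\label{moments}
Let $\lambda_x\in\{0\}\cup[1,\infty)$ and $\hat\lambda_y=\max_x(\lambda_x-|x-y|)_+$. For $0\le t\le T$,
\begin{equation}
\ln\tr\rho_te^{\hat\lambda\cdot n}\le C\sum_x\big(\lambda_x^{d+1}+\beta^{-1}\lambda_x^{d+2}\big).
\label{mgf}
\end{equation}
For $\rho$ itself, and for the Gibbs state of $\Heff$, this holds with $2\hat\lambda$ in place of $\hat\lambda$.
\end{lemma}

\begin{proof}
In the first two steps we take $\beta<\infty$. The case $\beta=\infty$ follows by a limit.

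\emph{Step 1: local perturbations of the free energy.} For $a:\Lambda\to[0,\frac18]$ let
\[
\Phi(a)=\beta^{-1}\ln\frac{\tr e^{-\beta(H_*-a\cdot q)}}{\tr e^{-\beta H_*}},\qquad
\phi=\max_{Y\ne\emptyset}\frac{8\,\Phi(1_Y/8)}{|Y|}<\infty .
\]
The function $\Phi$ is convex and $a=\int_0^1\frac18 1_{\{8a>s\}}\,ds$. Therefore $\Phi(a)\le\phi\sum_xa_x$.

For a set $Y$, let $\theta_x$ be the sum of $w_S$ over all $S$ that contain $x$ and meet $Y$. Then $\theta_x\le\delta$ and $\sum_x\theta_x\le\delta|Y|$. Let $\theta'$ be the restriction of $\theta$ to the complement of $Y$, let $H'$ be the sum of the terms of $H_*$ that avoid $Y$, and let $V_Y=\sum_{x\in Y}v_x$. By (\ref{relative}),
\begin{align*}
H_*-\tfrac18q_Y&\ge\big[V_Y-(\tfrac18+\delta)q_Y\big]+\big[H'-\theta'\cdot q\big],\\
H_*-2\theta'\cdot q&\le\big[V_Y+\delta q_Y\big]+\big[H'-\theta'\cdot q\big].
\end{align*}
The partition functions of the right sides factorize, with the same second factor. The first factors are products over sites, and their ratio is at most $e^{C\beta|Y|}$ because $\frac18+\delta<\frac12$ and $\beta\ge\beta_0$. Thus
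\[
\Phi(1_Y/8)\le C|Y|+\Phi(2\theta')\le(C+2\delta\phi)|Y|.
\]
This gives $\phi/8\le C+\phi/16$, so $\phi$ is bounded by a constant.

\emph{Step 2: removing the weight in imaginary time.} For $\lambda_x\ge1$ put $\tau_x=\min(\beta,\lambda_x)$, and let
\[
g_y(s)=2\max_{x:\,\lambda_x\ge1}\big(\lambda_x(1-s/\tau_x)-|x-y|\big)_+ .
\]
This function is slow, with $g(0)=2\hat\lambda$ and $g(\beta)=0$. The operator $\mathcal E(s)=e^{g(0)\cdot n}e^{-sH_*}e^{-g(s)\cdot n}$ satisfies
\[
\mathcal E(0)=1,\qquad\dot{\mathcal E}=-\mathcal E\mathcal A_s,\qquad \mathcal A_s=H_*^{g(s)}+\dot g(s)\cdot n .
\]
Write $\mathcal E(\beta)$ as a Trotter product, separating the Hermitian and anti-Hermitian parts of $\mathcal A_s$. The latter give unitary factors. H\"older's inequality for Schatten norms then yields
\begin{equation}
\ln\tr\big(e^{2\hat\lambda\cdot n}e^{-\beta H_*}\big)\le\beta^{-1}\int_0^\beta\ln\tr e^{-\beta\re \mathcal A_s}\,ds.
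\label{holder}
\end{equation}
(One first restricts the total atom number, bounds the traces on the right by the full traces, and then lifts the restriction.)

Let $Y_s$ be the support of $g(s)$, and define $\theta$ as in Step 1 with $Y=Y_s$. The conjugation changes only terms that meet $Y_s$. For almost every $s$, $\dot g$ vanishes outside $Y_s$. By (\ref{relative}) and $|\dot g_y|n_y\le q_y/16+4\dot g_y^2$,
\[
\re \mathcal A_s\ge H_*-\big(2\theta+\tfrac1{16}1_{Y_s}\big)\cdot q-4\sum_y\dot g_y^2 .
\]
Step 1 and (\ref{holder}) now give
\[
\ln\tr\rho\, e^{2\hat\lambda\cdot n}\le C\int_0^\beta\Big(|Y_s|+\sum_y\dot g_y^2\Big)ds
\le C\sum_{x:\,\lambda_x\ge1}\lambda_x^d\Big(\tau_x+\frac{\lambda_x^2}{\tau_x}\Big).
\]
The last step holds because the cone centered at $x$ covers at most $(3\lambda_x)^d$ sites, lasts for a time $\tau_x$ and sinks at speed $2\lambda_x/\tau_x$. This is the claim for $\rho$. Only (\ref{relative}) was used, so it holds for $\Heff$ too.

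\emph{Step 3: real time.} For any slow $g(s)$,
\[
\frac d{ds}\tr\rho_se^{g\cdot n}=\tr\rho_s\,e^{g\cdot n/2}\big[\dot g\cdot n+i(H^{-g/2}-H^{g/2})\big]e^{g\cdot n/2}.
\]
The second term in the bracket is a tunneling operator, bounded by $2J\sum_b|g_x-g_y|(n_x+n_y)$. Consequently
\begin{equation}
\tr\rho_se^{g(s)\cdot n}\ \text{is nonincreasing if}\quad-\dot g_x\ge2J\sum_{y:\,|y-x|=1}|g_x-g_y|\quad\text{for all }x.
\label{transport}
\end{equation}
Let $Y$ be the support of $\hat\lambda$, $f_y=e^{-\dist(y,Y)}$ and $\zeta=20dJ$. When $\zeta T\le1$, the function $g(s)=\hat\lambda+\zeta(t-s)f$ is slow and satisfies (\ref{transport}) on $[0,t]$. Hence
\[
\big(\tr\rho_te^{\hat\lambda\cdot n}\big)^2\le\tr\rho\, e^{2\hat\lambda\cdot n}\;\tr\rho\, e^{2f\cdot n}.
\]
The function $f$ is the convex combination $\sum_{j\ge0}(1-e^{-1})e^{-j}1_{Y^{[j]}}$. We apply H\"older's inequality and Step 2 with $\lambda=\hat\lambda=1_{Y^{[j]}}$. This gives $\ln\tr\rho\, e^{2f\cdot n}\le C|Y|\le C\sum_x\lambda_x^d$, which completes the proof.
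\end{proof}

\begin{lemma}\label{rare}
There is $c_0>0$ such that the following holds with $p_*=\lfloor c_0\kappa\rfloor$. Let $|X|\le p_*+1$. Let $\Xi_X$ project on the occupation configurations from which at most $p_*$ hops along bonds in $X$ lead to a configuration with $Q_X>M^2$. Then $\tr\rho_t\Xi_X\le2e^{-p_*}$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{moments} with $\lambda=1_X$, the event $N_X>C_1p_*$ has probability at most $e^{-p_*}$, with $C_1$ independent of $c_0$. Hops in $X$ conserve $N_X$. Outside this event, there are thus at most $2^{(C_1+2)p_*}$ possible final configurations $n'$ on $X$.

Fix one with $Q_X(n')>M^2$. For small $c_0$ its Euclidean norm satisfies $\|n'\|^2\ge M^2/2-|X|\ge M^2/4$. Let
\[
r=c_1\min\big\{M^{1/d},(\beta M)^{1/(d+1)}\big\}.
\]
Put $\lambda_x=rn'_x/\|n'\|$ where this number is at least one, and $\lambda_x=0$ elsewhere. Since $\sum_x\lambda_x^2\le r^2$, the right side of (\ref{mgf}) is at most $C(r^{d+1}+r^{d+2}/\beta)$. This is at most $rM/4$ for small $c_1$.

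One hop changes $\hat\lambda\cdot n$ by at most one. Every configuration $n$ that leads to $n'$ therefore satisfies
\[
\hat\lambda\cdot n\ge\lambda\cdot n'-p_*\ge r\|n'\|-N_X-p_*\ge rM/2-(C_1+1)p_* .
\]
By Markov's inequality and a sum over $n'$, the remaining probability is at most $\exp[-rM/4+(2C_1+3)p_*]$. Since $rM\ge c\kappa$, this is at most $e^{-p_*}$ for small $c_0$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Equation (\ref{close}) and part (a).} Let $\bar h_b$ be the time average of $h_b$. The difference $H_*-\Heff$ consists of the terms $\Omega_{p,S}(T)/T$ with $p\ge2$ and the terms $P_b\bar h_bP_b-\bar h_b$. The latter obey $\|Q_b^{-1}(P_b\bar h_bP_b-\bar h_b)Q_b^{-1}\|\le C/M^2$. Together with the last bound in (\ref{norms}) and $Q_S^2\le|S|\sum_{x\in S}(1+n_x)^4$, this proves (\ref{close}).

By Lemma~\ref{moments}, the expectation of $e^{n_x}$ is bounded in the Gibbs states of both $H_*$ and $\Heff$. The expectation of $H_*-\Heff$ is thus $O(|\Lambda|/\omega)$ in both. The variational principle for $H_*$, with the Gibbs state of $\Heff$ as trial state, gives (a).

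\emph{The error in the generator.} Mark by a circle the operators obtained by deleting all projectors $P_S$ from (\ref{cluster}) and (\ref{generator}), order by order. By inclusion-exclusion, $\Omega^\circ_{p,S}$ collects the nested commutators of local terms of $H$ whose supports have union $S$. Disconnected sets and sets with more than $p+1$ sites would contribute nothing. Hence $\sum_{S\subseteq Y}\Omega^\circ_{p,S}=\Omega_p[H_Y]$ for every $Y$.

The Magnus series solves the Schr\"odinger equation order by order, so $\sum_{X\subseteq Y}\tilde H^\circ_{p,X}$ equals $H_Y$ for $p=1$ and vanishes for $p\ge2$. As $Y$ is arbitrary, the $\tilde H^\circ_{1,X}$ are the local terms of $H$, and $\tilde H^\circ_{p,X}=0$ for $p\ge2$. Thus
\[
\tilde H-H=\sum_{p,X}D_{p,X},\qquad D_{p,X}=\tilde H_{p,X}-\tilde H^\circ_{p,X}.
\]

Each product in $\tilde H_{p,X}$ contains at most $p$ hops, all inside $X$, and projectors $P_S$ with $S\subseteq X$. If $p\le p_*$ and the product acts on a configuration annihilated by $\Xi_X$, every one of these projectors acts as the identity. Therefore $D_{p,X}=D_{p,X}\Xi_X$ for $p\le p_*$.

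For $2\le p\le p_*$ we combine (\ref{genbound}) with Lemma~\ref{rare}. For $p>p_*$ we use (\ref{genbound}) alone. For $p=1$ we have $\|D_{1,X}Q_X^{-1}\|\le C$, and so
\[
\|D_{1,X}\rho_t^{1/2}\|_2\le C(\tr\rho_tQ_X^4)^{1/4}(\tr\rho_t\Xi_X)^{1/4}\le Ce^{-p_*/4}.
\]
Absorbing powers of $\omega$ into the exponential, we obtain
\begin{equation}
\sup_x\sum_p\sum_{X\ni x}\|D_{p,X}(t)\rho_t^{1/2}\|_2\le Ce^{-c\kappa},\qquad0\le t\le T.
\label{defect}
\end{equation}
The argument for $p=1$ also gives
\begin{equation}
\|(1-P_{\{x\}})v_x\rho^{1/2}\|_2\le Ce^{-c\kappa}.
\label{defect2}
\end{equation}

\emph{Part (b).} Duhamel's formula and (\ref{defect}) give $\|(\cU(T)-\tilde\cU(T))\rho^{1/2}\|_2\le CT|\Lambda|e^{-c\kappa}$. The state $\rho$ is stationary under $H_*$. By (\ref{static}) and (\ref{defect2}), the same bound therefore holds with $e^{-iTH_*}$ in place of $\cU(T)$. Now write
\[
\cU(T)^m-e^{-imTH_*}=\sum_{j=0}^{m-1}\cU(T)^{m-1-j}\big(\cU(T)-e^{-iTH_*}\big)e^{-ijTH_*}.
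\]
The last factor commutes with $\rho^{1/2}$, and (b) follows.

\emph{Part (c), one period.} Let $O$ be supported in a set $B$, with $\|O\|\le1$. Put $\tilde O(t)=\tilde\cU(t)\tilde\cU(T)^\dagger O\,\tilde\cU(T)\tilde\cU(t)^\dagger$. Then
\[
\tr\rho_TO-\tr\rho\,\tilde O(0)=-i\int_0^T\sum_{p,X}\tr\rho_t[D_{p,X},\tilde O(t)]\,dt .
\]
The operator $\tilde O(t)$ results from evolving $O$ with $\Omega(T)$ and then with $-\Omega(t)$, each for unit time. By (\ref{LR}) it lies within $C|B|e^{-R}$ of an operator supported in $B^{[R]}$. Hence
\[
|\tr\rho_t[D_{p,X},\tilde O(t)]|\le C|B|\,e^{-\dist(X,B)}\|D_{p,X}\rho_t^{1/2}\|_2 .
\]
Assign each $X$ to one of its sites closest to $B$. Then (\ref{defect}) and $\sum_xe^{-\dist(x,B)}\le C|B|$ bound the integral by $C|B|^2e^{-c\kappa}$.

Repeat the argument with $H_*$ in place of $H(t)$ and $t\Omega(T)/T$ in place of $\Omega(t)$, using (\ref{defect2}). This gives the same bound for $\tr\rho\, O-\tr\rho\,\tilde O(0)$. Thus
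\begin{equation}
|\tr(\rho_T-\rho)O|\le C|B|^2e^{-c\kappa}.
\label{oneperiod}
\end{equation}

\emph{Part (c), many periods.} A large lattice always contains rare regions that heat quickly, and we must show that their influence spreads only polynomially in time. Light cones of this kind are known~\cite{KVS,EL}. We derive the crude version that we need by the same strategy, a bound on particle transport followed by a truncation.

Let $t=mT$ and $s\le t$. Apply (\ref{transport}) on $[0,s]$ to
\[
g_y(s')=\eta\exp\frac{\zeta(s-s')-|y-x|}{1+t},\qquad\eta=c(1+t)^{-d},
\]
with $c$ so small that $\sum_yg_y(0)\le1$. H\"older's inequality gives $\tr\rho_se^{\eta n_x}\le\max_y\tr\rho\, e^{n_y}\le C$. For every bond and all $s\le t$ it follows that
\begin{equation}
\big[\tr\rho_sN_b^2\,1(N_b>\kappa/\eta)\big]^{1/2}\le C\eta^{-1}e^{-\kappa/8}.
\label{longtail}
\end{equation}

Let $O$ be supported in $A$ with $\|O\|\le1$, and put $O(s)=\cU(s)^\dagger O\,\cU(s)$. By periodicity,
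\begin{equation}
\tr(\rho_t-\rho)O=\sum_{j=0}^{m-1}\tr(\rho_T-\rho)O(jT).
\label{telescope}
\end{equation}
On every bond that meets $B=A^{[R]}$, multiply $h_b$ by the projector $1(N_b\le\kappa/\eta)$, which commutes with it. By Duhamel's formula and (\ref{longtail}), this changes the expectation of $O(jT)$ in $\rho$ and in $\rho_T$ by at most $Ct|B|\eta^{-1}e^{-\kappa/8}$.

The modified evolution satisfies (\ref{LR}) with $u=C\kappa/\eta$. For $R=\lceil Cut+\kappa\rceil$, the modified observable is within $C|A|e^{-\kappa}$ of an operator of norm at most one supported in $B$. To that operator we apply (\ref{oneperiod}). Each term of (\ref{telescope}) is therefore at most $C|B|^2(1+t)^{d+1}e^{-c\kappa}$ in modulus. Since $|B|\le C|A|\kappa^d(1+t)^{d(d+1)}$ and $m\le t\kappa^2$, part (c) follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\mathcal F_0$ be the equilibrium free energy of $V$. On two sites, nonzero tunneling strictly lowers the free energy. Indeed, the Gibbs state of $V$ has zero tunneling energy and is not a minimizer once tunneling is present. For $\beta=\infty$ this uses $\mu>0$, which excludes the vacuum.

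A product of two-site Gibbs states thus shows that $\min\mathcal F\le\mathcal F_0-2\gamma|\Lambda|$ for some $\gamma>0$. On the other hand, $\mathcal F(\rho)\ge\mathcal F_0+\tr\rho(\Heff-V)$. Part (a) gives the claim at $t=0$, with $2\gamma-C/\omega$ in place of $\gamma$. At later times, cut off each bond observable at $N_b\le\kappa/\eta$ and use (\ref{longtail}) and part (c). The change per bond tends to zero as $\omega\to\infty$, uniformly for $t\le e^{c'\kappa}$, if $c'$ is small.
\end{proof}

For Theorem~\ref{sharp} we use the process suggested in Ref.~\cite{RA}, in which all atoms of a region gather on one site. Counting hops is not enough here, because different paths interfere and could cancel. We exclude this with the Lie bracket method of control theory~\cite{JS}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\Lambda=\{0,\dots,L-1\}^d$ with $L\ge2$, and put $\mu_0=1/3$ at the origin and $\mu_x=2/3$ elsewhere. Consider the sector with $N=\nu L^d$ atoms, where $\nu$ is a positive integer and $N$ is large. There $V$ has a unique minimum $|1\rangle$, with $\nu$ atoms on every site, and a unique maximum $|2\rangle$, with all atoms at the origin. Their energy difference $E$ lies between $N^2/4$ and $N^2$, and all energies are multiples of $1/3$. In Steps 1--3 we shift $V$ so that $V|1\rangle=0$.

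\emph{Step 1: an isolated resonance.} Let $T_0=2\pi/E$. The matrix $e^{-iT_0V}$ has the eigenvalue one on the span of $|1\rangle$ and $|2\rangle$, with projector $\Pi_0$. Its other eigenvalues are at distance at least $N^{-2}$ from one.

For complex $|s|\le N^{-5}$ and any matrix $\cW$ with $\|\cW-1\|\le N^{-6}$, put $\mathcal G=e^{-i(T_0+s)V}\cW$. Let $\Pi$ be its spectral projector for the disk $|z-1|<N^{-2}/2$. The resolvent integral gives $\|\Pi-\Pi_0\|\le CN^{-4}$. The matrix
\[
\mathcal S=\big[\Pi\Pi_0+(1-\Pi)(1-\Pi_0)\big]\big[1-(\Pi-\Pi_0)^2\big]^{-1/2}
\]
satisfies $\mathcal S\Pi_0\mathcal S^{-1}=\Pi$ and $\|\mathcal S-1\|\le CN^{-4}$, and it is unitary when $\mathcal G$ is~\cite{Kato}.

Let $k(s,\cW)$ be $i$ times the logarithm of $\mathcal S^{-1}\mathcal G\mathcal S$ on the range of $\Pi_0$. This $2\times2$ matrix is analytic in $(s,\cW)$ and lies within $CN^{-4}$ of $k(s,1)=\mathrm{diag}(0,sE)$. By Rouch\'e's theorem, $k_{11}=k_{22}$ has exactly one solution $s(\cW)$ with $|s|<N^{-5}$, and it is analytic in $\cW$. For unitary $\cW$ it is real, because $k_{22}-k_{11}$ is then real and changes sign on the real axis. Define the coupling at resonance by
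\[
\Delta(\cW)=k_{21}(s(\cW),\cW),\qquad|\Delta|\le CN^{-4}\le1 .
\]
If $\cW$ is unitary and $\Delta\ne0$, the powers of $\mathcal G$ perform a Rabi oscillation. With $m$ the integer nearest to $\pi/(2|\Delta|)$, there is a phase $\vartheta$ such that
\begin{equation}
\big\|\mathcal G^m|1\rangle-e^{i\vartheta}|2\rangle\big\|\le CN^{-4}.
\label{rabi}
\end{equation}

For a matrix $Z$, write $\partial_Z\Delta(\cW)=\frac d{d\tau}\Delta(\cW e^{\tau Z})|_{\tau=0}$. These derivations are linear in $Z$ and satisfy $[\partial_Z,\partial_{Z'}]=\partial_{[Z,Z']}$. At $\cW=1$ the variation of $s$ does not contribute, since $k_{21}(s,1)=0$. The variation of $\mathcal S$ gives a commutator with $e^{-iT_0V}$, whose $\Pi_0$ block vanishes. Hence
\begin{equation}
\partial_Z\Delta(1)=i\langle2|Z|1\rangle .
\label{derivative}
\end{equation}

\emph{Step 2: a commutator without cancellations.} For $y\ne0$, the operator $G_y=c_0^\dagger c_y$ is a nested commutator of at most $d(L-1)$ single hops, taken along a shortest path. The $G_y$ commute with each other, and $[V,G_y]=G_y(n_0-n_y+\frac43)$. If $Z'$ is a product of $j\ge1$ of them, of which $j_y$ equal $G_y$, then
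\[
[[V,G_y],Z']=(j+j_y)\,G_yZ' .
\]
By induction, a positive integer multiple $Z$ of $\prod_{y\ne0}G_y^\nu$ is an iterated commutator with $\ell\le dLN$ entries, each equal to $V$ or to a single hop. It satisfies $\langle2|Z|1\rangle\ge1$.

Consider the generators $-iV$ and $-i(V+h_b)$ with $J_b\in\{J,iJ\}$. Each entry of $Z$ is a linear combination of at most three of them, with bounded coefficients. Expanding the commutators in (\ref{derivative}), we find generators $X_1,\dots,X_\ell$ such that
\[
F(\tau)=\Delta(e^{\tau_1X_1}\cdots e^{\tau_\ell X_\ell})\quad\text{satisfies}\quad
|\partial_{\tau_1}\cdots\partial_{\tau_\ell}F(0)|\ge C^{-\ell}.
\]

\emph{Step 3: real pulse durations.} We have $\ell\le dN^2$ and $\|X_j\|\le CN^2$. Thus $F$ is analytic and bounded by one for $|\tau_j|\le r_0:=N^{-11}$. Let $F_\ell$ be its homogeneous part of degree $\ell$. The mixed derivative above equals
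\[
\sum_{\xi\in\{0,1\}^\ell}(-1)^{\ell-\sum_j\xi_j}F_\ell(\xi).
\]
For some $\xi$, the coefficient of $z^\ell$ in $F(z\xi)$ is therefore at least $(2C)^{-\ell}$ in modulus. By Cauchy's inequality, $|F(z\xi)|\ge(r_0/4C)^\ell$ somewhere on the circle $|z|=r_0/2$.

Apply the two-constants theorem~\cite{Ransford} to the disk $|z|<r_0$ slit along $[0,r_0/4]$. It bounds the maximum on that circle by the maximum on the slit raised to a universal positive power. Hence there is a real $z\in[0,r_0/4]$ with
\[
|F(z\xi)|\ge\exp(-CLN\ln N).
\]

One period of the drive consists of the pulses $X_\ell,\dots,X_1$, with durations $z\xi_j$, followed by a time $T_0+s(\cW)$ without tunneling. Here $\cW=e^{z\xi_1X_1}\cdots e^{z\xi_\ell X_\ell}$. This drive is admissible and has $\omega=E(1+o(1))$. The moduli of its time-averaged tunneling elements add up to at most $CN^{-7}$. It realizes (\ref{rabi}) at a time $t\le\exp(CLN\ln N)$. We let $O$ be the projector on $n_0=N$.

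\emph{Step 4: zero temperature.} Take $\nu=1$, so that $LN$ is of order $\kappa$. On the full Fock space, $|1\rangle$ is the unique ground state of $V$, with gap $1/3$. By Theorem~\ref{main}(a) and Lemma~\ref{moments}, $\tr\rho V-\langle1|V|1\rangle\le C/N$. Thus $\langle1|\rho|1\rangle\ge1-C/N$. It follows that $\tr\rho\, O\to0$, while $\tr\rho_tO\to1$ by (\ref{rabi}).

\emph{Step 5: positive temperature.} Take $L=\Gamma\nu$ with a fixed integer $\Gamma$, so that $N=L^{d+1}/\Gamma$. The constants in the next two estimates do not depend on $\Gamma$. Lemma~\ref{moments}, with a single cone of height $cN^{1/(d+1)}$, gives
\[
\tr\rho\, O\le\exp\big(-cN^{\frac{d+2}{d+1}}\big)=\exp\big(-c\,\Gamma^{-\frac{d+2}{d+1}}L^{d+2}\big).
\]
Let $\psi=\cU(t)^\dagger|2\rangle$. By (\ref{rabi}) and $H_*\le CQ_\Lambda$, we have $\langle\psi|H_*|\psi\rangle\le C\nu^2L^d$. Also $\tr e^{-\beta H_*}\le e^{CL^d}$. Jensen's inequality gives
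\[
\tr\rho_tO\ge\langle\psi|\rho|\psi\rangle\ge\exp(-C\nu^2L^d)=\exp(-C\,\Gamma^{-2}L^{d+2}).
\]
Since $(d+2)/(d+1)<2$, we can fix $\Gamma$ so that this lower bound is at least twice the preceding upper bound for all large $L$. For this $\Gamma$, both $L^{d+2}$ and $LN$ are of order $\kappa$, which proves the theorem.
\end{proof}

\section{Conclusions}

We have shown that the renormalization of tunneling by a fast drive, including its change of sign, persists in an interacting Bose gas of any size for a time $\exp(c\kappa)$, with $\kappa$ given by Eq.~(\ref{kappa}). This gives a precise meaning to the single Floquet state inferred in Ref.~\cite{CMO}. In the chain studied there, the dressed ground state lives for a time exponential in the frequency.

The constructions in Theorem~\ref{sharp} explain the two exponents. To absorb one quantum, about $\sqrt\omega$ atoms must meet. In the ground state they come from a region of normal density. At positive temperature a rare density fluctuation first brings them closer together, and fewer hops are needed.

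The theorems concern the single-band model, so in an experiment the drive must also avoid transitions to higher bands. We have not optimized the constants. The optimality statement refers to drives that address individual bonds, and a uniform sinusoidal force may heat more slowly. Finally, the states considered are dressed equilibrium states and, in part (b), states dominated by them. Whether an equally long lifetime holds after a sudden global switch-on of the drive remains open.

\begin{thebibliography}{99}
\bibitem{RMP} A. Eckardt, \emph{Rev. Mod. Phys.} \textbf{89} (2017) 011004.
\bibitem{DK} D. H. Dunlap and V. M. Kenkre, \emph{Phys. Rev. B} \textbf{34} (1986) 3625.
\bibitem{EWH} A. Eckardt, C. Weiss and M. Holthaus, \emph{Phys. Rev. Lett.} \textbf{95} (2005) 260404.
\bibitem{Lignier} H. Lignier \emph{et al.}, \emph{Phys. Rev. Lett.} \textbf{99} (2007) 220403.
\bibitem{CMO} D. Ciampini, O. Morsch and E. Arimondo, Quantum control in strongly driven optical lattices, \emph{Int. J. Quantum Inf.} \textbf{9} (2011).
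\bibitem{KMS} T. Kuwahara, T. Mori and K. Saito, \emph{Ann. Phys.} \textbf{367} (2016) 96.
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, \emph{Commun. Math. Phys.} \textbf{354} (2017) 809.
\bibitem{ADH} D. A. Abanin, W. De Roeck and F. Huveneers, \emph{Phys. Rev. Lett.} \textbf{115} (2015) 256803.
\bibitem{DTD} E. G. Dalla Torre and D. Dentelski, \emph{SciPost Phys.} \textbf{11} (2021) 040.
\bibitem{RA} A. Rubio-Abadal \emph{et al.}, \emph{Phys. Rev. X} \textbf{10} (2020) 021044, in particular Appendix C.
\bibitem{BHLR} D. Burgarth, R. Hillier, D. Lonigro and L. Richter, The Floquet-Magnus expansion of unbounded operators, arXiv:2605.23734.
\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, \emph{J. Math. Phys.} \textbf{60} (2019) 061101.
\bibitem{CM} A. Carati and A. M. Maiocchi, \emph{Commun. Math. Phys.} \textbf{314} (2012) 129.
\bibitem{Magnus} W. Magnus, \emph{Commun. Pure Appl. Math.} \textbf{7} (1954) 649.
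\bibitem{KK} D. Kim and T. Kuwahara, Entanglement area law in interacting bosons from the Bose-Hubbard model to $\phi^4$ theory and beyond, arXiv:2411.02157.
\bibitem{TKG} X.-H. Tong, T. Kuwahara and Z. Gong, Clustering theorem for Bose-Hubbard class Gibbs states, arXiv:2411.10759.
\bibitem{Ruelle} D. Ruelle, \emph{Commun. Math. Phys.} \textbf{18} (1970) 127.
\bibitem{AKL} I. Arad, T. Kuwahara and Z. Landau, \emph{J. Stat. Mech.} (2016) 033301.
\bibitem{KVS} T. Kuwahara, T. V. Vu and K. Saito, \emph{Nat. Commun.} \textbf{15} (2024) 2520.
\bibitem{EL} A. Elgart and M. Lemm, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions, arXiv:2611.02263.
\bibitem{JS} V. Jurdjevic and H. J. Sussmann, \emph{J. Differential Equations} \textbf{12} (1972) 313.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chapter I.
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~4.3.
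\end{thebibliography}

\end{document}
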